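# A short proof of the Kamiya–Takemura–Terao theorem on ranking patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $m$ points in $\mathbb R^{m-2}$, consider all the orders in which they can be ranked by distance from an observer. Kamiya, Takemura and Terao proved that, for generic points, the possible sets of rankings correspond to all but $m$ of the chambers of the restricted all-subset arrangement. We give a short, self-contained proof based on one linear identity among the squared distances. The same proof classifies the sets of rankings of all configurations that do not lie on a sphere or a hyperplane.

## 1. Introduction

### The theorem

Fix $m\ge 3$ and write $[m]=\{1,\dots,m\}$. A *configuration* is a tuple $\mu=(\mu_1,\dots,\mu_m)$ of points of $\mathbb R^{m-2}$. A *ranking* is an ordering $(i_1\cdots i_m)$ of $[m]$, and its *initial segments* are the sets $\{i_1,\dots,i_k\}$. The *ranking pattern* of $\mu$ is
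$$
\mathrm{RP}(\mu)=\{(i_1\cdots i_m):\ \|y-\mu_{i_1}\|<\dots<\|y-\mu_{i_m}\|\text{ for some }y\in\mathbb R^{m-2}\}.
$$

We use the notion of genericity of [1]. Points $\nu_1,\dots,\nu_m\in\mathbb R^N$ satisfy *condition* (A) if, for every forest on $[m]$ with $N$ edges, the differences $\nu_i-\nu_j$ along its edges are linearly independent. (In [1] the converse is also required. It is automatic, because the differences around a cycle are dependent.) The configuration $\mu$ is *generic* if both of the following hold:

- **(A1)** The points $\mu_i\in\mathbb R^{m-2}$ satisfy (A).
- **(A2)** The points $(\mu_i,\|\mu_i\|^2)\in\mathbb R^{m-1}$ satisfy (A).

Generic configurations are the *unfolding models of codimension one*. Let $q(m)$ be the number of their ranking patterns.

For $v\in\mathbb R^m$ and $I\subseteq[m]$ put $v(I)=\sum_{i\in I}v_i$, and let $H_0=\{v:v([m])=0\}$. The *restricted all-subset arrangement* $\mathcal A^0_m$, also called the resonance arrangement, consists of the hyperplanes $v(I)=0$ in $H_0$, where $\emptyset\ne I\subsetneq[m]$. Two vectors of $H_0$ lie in the same *face* if they give each subset sum the same sign ($+$, $0$ or $-$). The *chambers* are the faces that lie on none of the hyperplanes. They form the set $\mathrm{Ch}(\mathcal A_m^0)$.

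For $v\in H_0$ define
$$
R(v)=\{(i_1\cdots i_m):\ v_{i_1}+\dots+v_{i_k}>0\text{ for some }k\}.
$$
This set depends only on the face $D$ containing $v$, so we also write it as $R(D)$.

**Theorem 1** (Kamiya, Takemura and Terao [1, Proposition 3.2, Theorems 4.1 and 5.2]). *The map $D\mapsto R(D)$ is injective on chambers. The ranking patterns of generic configurations are exactly the sets $R(D)$, where $D$ is a chamber whose vectors have at least two negative entries. Consequently*
$$
q(m)=|\mathrm{Ch}(\mathcal A^0_m)|-m .
$$

In [1] the sets $R(D)$ are introduced as slices of the braid arrangement. We check that the two formulations agree at the end of Section 2.

### Previous proofs

The only proof for general $m$ that I know is the original one [1]. It normalizes the configuration, turns it into a slice of the braid arrangement by an orthogonal projection, and analyses the slice using the generators of the braid cones. Its main step decides which slices come from configurations. That step uses an $m\times m$ matrix congruence, Sylvester's law of inertia and a spectral lemma on the values of $\operatorname{tr}(BAB^T)$, and it treats two classes of chambers separately. The verifications of genericity are left to the reader.

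The survey [2] follows the same route and quotes the main step. Escoffier, Spanjaard and Tydrichová [3] gave a simpler geometric proof of the classification for four points in the plane. The number of patterns up to relabelling, bounded above in [1], was determined in [4].

### What is new

The proof below works for every $m$ and includes the verification of genericity. It uses only dimension counting, summation by parts and one explicit configuration. The projection, the cone analysis, the congruence, the law of inertia, the trace lemma and the division into two classes of chambers are all unnecessary.

The proof also shows that (A1) can be dropped. Condition (A2) alone says that the lifted points are affinely independent, or equivalently that no sphere or hyperplane contains all the $\mu_i$. I have not found the following extension in the literature.

**Theorem 2.** *The map $D\mapsto R(D)$ is injective on faces. The ranking patterns of configurations satisfying* (A2) *are exactly the sets $R(D)$, where $D$ is a face whose vectors have at least two negative entries. If $\mathcal A^0_m$ has $f_m$ faces, including $\{0\}$, then the number of these patterns is*
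$$
f_m-1-m(2^{m-1}-1).
$$

Several ideas are borrowed. Encoding points by their affine dependence is the simplest case of the Gale transform. Identity (1) below is classical: it is usually attributed to Leibniz, and for $m=3$ it is Stewart's theorem. From [1] I keep the use of partial sums, the two-block ranking in Lemma 5, and the ideas of placing the observer at an object and of deforming a configuration linearly. No result of [1] is assumed.

## 2. The proof

A *dependence* of $\mu$ is a vector $w\in H_0$ with $\sum_i w_i\mu_i=0$. By rank–nullity, the dependences form a space of dimension at least one. The dimension is exactly one if and only if the $\mu_i$ affinely span $\mathbb R^{m-2}$. Put
$$
Q(w)=\sum_i w_i\|\mu_i\|^2 .
$$
Call $v$ the *weight vector* of $\mu$ if the dependences are exactly the multiples of $v$ and $Q(v)=-1$. In that case, expanding the squares gives
$$
\sum_{i=1}^m v_i\,\|y-\mu_i\|^2=-1\qquad\text{for every }y\in\mathbb R^{m-2}. \tag{1}
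$$

**Lemma 3.** *If $\mu$ has weight vector $v$, then $\mathrm{RP}(\mu)=R(v)$.*

*Proof.* After relabelling, it suffices to consider the ranking $(1\,2\cdots m)$. For $1\le k\le m-1$ put
$$
s_k=v_1+\dots+v_k,\qquad g_k(y)=\|y-\mu_{k+1}\|^2-\|y-\mu_k\|^2 .
$$
The ranking lies in $\mathrm{RP}(\mu)$ exactly when some $y$ makes all the $g_k(y)$ positive. Summation by parts turns (1) into
$$
\sum_{k=1}^{m-1}s_k\,g_k(y)=1 .
$$
The map $g=(g_1,\dots,g_{m-1}):\mathbb R^{m-2}\to\mathbb R^{m-1}$ is affine. It is injective, because the gradients $2(\mu_k-\mu_{k+1})$ span $\mathbb R^{m-2}$. Its image is therefore the whole hyperplane $\sum_k s_kz_k=1$.

If all $s_k\le0$, this hyperplane has no point with all coordinates positive. If some $s_k>0$, it has one: take the other coordinates small and positive, and solve for $z_k$. ∎

**Lemma 4.** *A vector $v\in H_0$ is the weight vector of some configuration if and only if it has at least two negative entries.*

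*Proof.* If (1) holds, then some $v_j$ is negative. Taking $y=\mu_j$ removes the $j$th term of (1), so a second entry is negative.

Conversely, relabel so that $v_1,v_2<0$. Take an orthonormal basis $b_2,\dots,b_{m-1}$ of $\mathbb R^{m-2}$ and a number $t>0$, and set
$$
\mu_2=t\,b_2,\qquad \mu_i=b_i\ \ (3\le i\le m-1),\qquad \mu_m=0,\qquad \mu_1=-\frac1{v_1}\sum_{i=2}^m v_i\mu_i .
$$
These points affinely span $\mathbb R^{m-2}$ and have $v$ as a dependence, so their dependences are the multiples of $v$. Moreover,
$$
Q(v)=\Big(v_2+\frac{v_2^2}{v_1}\Big)t^2+\sum_{i=3}^{m-1}\Big(v_i+\frac{v_i^2}{v_1}\Big).
$$
The coefficient of $t^2$ is negative, so $Q(v)<0$ for large $t$. Rescaling the configuration makes $Q(v)=-1$. ∎

**Lemma 5.** *For $v\in H_0$, the set $R(v)$ determines the face of $v$.*

*Proof.* Let $\emptyset\ne I\subsetneq[m]$. We claim that
$$
v(I)\le0\iff I\text{ is an initial segment of a ranking outside }R(v). \tag{2}
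$$
The implication $\Leftarrow$ holds by the definition of $R(v)$. For $\Rightarrow$, list first $I$ and then its complement, each in nondecreasing order of $v_i$. Along each of these two blocks the partial sums form a convex sequence, so they are largest at an end of the block. The values at the ends are $0$, $v(I)$ and $0$. Hence no partial sum is positive, which proves (2).

Since $v([m]\setminus I)=-v(I)$, applying (2) to $I$ and to its complement determines the sign of $v(I)$. ∎

It remains to translate the definition of genericity.

**Lemma 6.** *A configuration satisfies* (A2) *if and only if it has a weight vector $v$. It then satisfies* (A1) *if and only if $v$ lies in a chamber.*

*Proof.* For a forest $F$ on $[m]$, let $Z_F$ be the space of vectors in $\mathbb R^m$ that sum to zero on each component of $F$. The differences $e_i-e_j$ of standard basis vectors along the edges of $F$ form a basis of $Z_F$, as one sees by removing leaves one at a time. So the differences $\nu_i-\nu_j$ along $F$ are independent exactly when no nonzero $w\in Z_F$ has $\sum_i w_i\nu_i=0$.

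A forest with $m-1$ edges is connected, so $Z_F=H_0$. Thus (A2) says that the linear form $Q$ vanishes on no nonzero dependence. Equivalently, the dependences form a line on which $Q$ is not identically zero, which means that $\mu$ has a weight vector $v$.

A forest with $m-2$ edges has two components, $I$ and $[m]\setminus I$, and every $\emptyset\neq I\subsetneq[m]$ occurs. For such a forest, $v\in Z_F$ exactly when $v(I)=0$. Thus (A1) says that none of these sums vanishes. ∎

**Proof of Theorems 1 and 2.** Lemma 5 gives injectivity. Lemmas 3, 4 and 6 give both descriptions of the ranking patterns.

We now count the omitted faces, those with at most one negative entry. The only one with no negative entry is $\{0\}$. Suppose that $v_j$ is the only negative entry of $v$, and let $P=\{i:v_i>0\}$. This can be any nonempty subset of $[m]\setminus\{j\}$. If $j\notin I$, then $v(I)$ is positive when $I$ meets $P$ and zero otherwise. The remaining signs follow by taking complements.

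These faces therefore correspond to the $m(2^{m-1}-1)$ pairs $(j,P)$. The chambers among them are the $m$ faces with $P=[m]\setminus\{j\}$. ∎

**Agreement with the formulation in [1].** There, a unit vector $v\in H_0$ is assigned the rankings $(i_1\cdots i_m)$ for which some $x\in H_0$ satisfies $x_{i_1}>\dots>x_{i_m}$ and $v\cdot x=1$. The gaps $z_k=x_{i_k}-x_{i_{k+1}}$ are linear coordinates on $H_0$, and
$$
v\cdot x=\sum_{k=1}^{m-1}(v_{i_1}+\dots+v_{i_k})\,z_k .
$$
By the last paragraph of the proof of Lemma 3, this set of rankings is $R(v)$.

Theorem 4.1 of [1] is then Theorem 1 applied to $D$ and $-D$. If $D$ has at least two entries of each sign, both $R(D)$ and $R(-D)$ are realized. Otherwise exactly one is realized, namely the one whose chamber has a single positive entry.

## 3. The related results of [3] and [4]

These results also follow in a few lines. They are not needed above.

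**Maximal patterns.** *Among the ranking patterns of all configurations in $\mathbb R^{m-2}$, those maximal under inclusion are exactly the generic ones.*

Genericity is the nonvanishing of finitely many determinants, each a polynomial in $\mu$. None of them is identically zero, because $(m-1,-1,\dots,-1)$ is the weight vector of a generic configuration. So generic configurations are dense. A sufficiently small perturbation loses no ranking, so every pattern is contained in a generic one.

Conversely, suppose that $R(v)\subseteq R(v')$, where $v$ and $v'$ lie in chambers. By (2), $v'(I)<0$ implies $v(I)<0$. Taking complements shows that the two chambers coincide. So no generic pattern properly contains another.

**Four points in the plane** [1, 3]. For $m=4$, there are four chambers with three negative entries. Now suppose that $v_a,v_b>0>v_c,v_d$. The chamber is determined by the signs of $v_a+v_c$ and $v_a+v_d$. The four possibilities record which entry has the largest absolute value, and all of them occur. Hence $q(4)=4+6\cdot4=28$. Up to relabelling, the maximal patterns are
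$$
R(3,-1,-1,-1),\qquad R(3,1,-2,-2),\qquad R(2,2,-1,-3).
$$

**Patterns up to relabelling** [4, Theorem 3.2]. *Let $\mathcal B_m^0$ consist of the hyperplanes $v_i=v_j$ in $H_0$. The number of generic patterns up to relabelling is*
$$
|\mathrm{Ch}(\mathcal A^0_m\cup\mathcal B^0_m)|/m!\;-\;1 .
$$

Sorting the coordinates into nonincreasing order is a continuous map from the complement of $\mathcal A^0_m$ to itself. It therefore sends each chamber $D$ into a single chamber $D^*$. This chamber lies in the orbit of $D$ under coordinate permutations, and it depends only on that orbit.

Let $C=\{v\in H_0:v_1>\dots>v_m\}$. The chamber $D^*$ is open and meets the closure of $C$, so it meets $C$. Also, $D^*=D$ whenever $D$ meets $C$. So each orbit contains exactly one chamber that meets $C$. The intersections of these chambers with $C$ are the chambers of $\mathcal A^0_m\cup\mathcal B^0_m$ inside $C$, and by symmetry there are $|\mathrm{Ch}(\mathcal A^0_m\cup\mathcal B^0_m)|/m!$ of them. Finally, $D\mapsto R(D)$ commutes with relabelling, and the $m$ omitted chambers form one orbit.
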